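# Weyl asymptotics for p.c.f. fractals with cut points or unbalanced junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The remainder in Weyl's law is bounded from below for two classes of self-similar Laplacians, without using symmetry or localized eigenfunctions. They include every self-similar Laplacian on a dendrite, apart from the uniform interval, and every non-canonical self-similar measure on the Sierpiński gasket. In the lattice case this proves the Kigami–Lapidus conjecture for these classes: the leading coefficient oscillates. In the non-lattice case it shows that the coefficient converges at best logarithmically. The main tool is a sum rule for the transmission through pieces connected in series.

**Contents.** 1. Introduction. 2. Resistance form and eigenvalue counting function. 3. Cuts and transmission. 4. Spectral asymptotics. 5. Conclusions and open problems.

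## 1 Introduction

Weyl's law for Laplacians on post-critically finite (p.c.f.) self-similar sets is due to Kigami and Lapidus [KL93]. If the time scales of the cells are commensurable, the leading coefficient is a periodic function, and their theorem does not tell whether it really oscillates. The same question is raised for Hanoi attractors at the end of [AF17].

Oscillation was proved on the Sierpiński gasket by spectral decimation [FS92]. On symmetric fractals it follows from the existence of localized eigenfunctions [BK97, Kig98], a method carried over to Hanoi attractors in [Hau18]. The role of such eigenfunctions in general is studied in [Sab03]. For self-similar measures on an interval the question is a conjecture of Nazarov [Naz04], proved in [VS11, Ras20] for Cantor-type measures whose cells are separated by gaps.

In this paper neither symmetry nor gaps between the cells are assumed, and incommensurable time scales are treated as well.

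We first fix the setting, following [Kig01]. Let $K$ be a connected p.c.f. self-similar set with maps $F_1,\dots,F_m$, $m\ge2$, and boundary $V_0$. Put $d:=\#V_0$. Let $(\mathcal E,\mathcal F)$ be the resistance form of a regular harmonic structure with weights $r_i\in(0,1)$, and let $\mu$ be a self-similar probability measure with weights $\mu_i>0$. Set $\gamma_i:=r_i\mu_i$ and define $s\in(0,1)$ by $\sum_i\gamma_i^s=1$. The spectral dimension is $d_S=2s$.

The measure is *canonical* if $\mu_i=r_i^h$ for all $i$ and some $h$. In that case $d_S=2h/(h+1)$. We are in the *lattice case* if the numbers $\log\gamma_i$ generate a discrete subgroup of $\mathbb R$. We write $N(x)$ for the number of Dirichlet eigenvalues not exceeding $x$. The Neumann counting function differs from it by at most $d$.

**Theorem 1.1** ([KL93]). *As $x\to\infty$, $N(x)\asymp x^s$. In the non-lattice case $N(x)x^{-s}$ converges. In the lattice case $N(x)=(G(\log x)+o(1))x^s$ with $G$ periodic.*

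By the *Kigami–Lapidus conjecture* we mean the assertion that $G$ is non-constant whenever $d_S$ is not an integer. To cover both cases of the theorem at once, we consider for $A>0$ the statement

$$N(x)=c_0x^s+O\big(x^s(\log x)^{-A}\big)\quad\text{for some constant }c_0.\tag{$W_A$}$$

A point $z$ is a *cut point* if $K\setminus\{z\}$ is disconnected. A *dendrite* is a locally connected continuum without simple closed curves, such as Hata's tree or the Vicsek set. For a word $w$ we use the usual notation $F_w$, $K_w=F_w(K)$, $r_w$, $\mu_w$, $\gamma_w$.

**Theorem 1.2.** *Let $K$ have uncountably many cut points. Then $(W_A)$ fails for some finite $A$ in each of the following cases.*

1. *The measure is canonical and $d_S\ne1$.*
2. *$K$ is a dendrite and $\mu$ is any self-similar measure, unless $K$ is an arc and $\mu$ is proportional to resistance length.*
3. *$\mu_u\neq r_u$, where $u$ is the word given by Lemma 3.2, which depends only on the self-similar structure.*

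The exception in (2) is the classical Laplacian on an interval.

The second result needs no cut points. For an eventually periodic address $\omega=wvvv\cdots$ put $e(\omega):=\log r_v/\log\gamma_v$. An *island* is a non-empty union of cells of one level that does not meet $V_0$. Its *contacts* are the points it shares with the other cells of that level.

At a contact $z$, let $e_{\rm in}(z)$ be the largest $e(\omega)$ among the addresses of $z$ that begin with a word of the island. Let $e_{\rm out}(z)$ be the largest among the remaining addresses. The island is *unbalanced* if $e_{\rm in}(z)\ne e_{\rm out}(z)$ at every contact.

**Theorem 1.3.** *If $K$ has an unbalanced island, then $(W_A)$ fails for some finite $A$. For every regular harmonic structure, this applies*

1. *on the Sierpiński gasket, to every self-similar measure except the canonical one;*
2. *to all weights $(\mu_i)$ outside finitely many hypersurfaces, provided that different addresses of a point always have periods with different letter frequencies.*

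The proviso in (2) holds for the gaskets of every level and dimension generated by homotheties.

**Corollary 1.4.** *Under the hypotheses of Theorem 1.2 or Theorem 1.3, $N(x)x^{-s}$ converges if and only if the weights are non-lattice. Even then, there is no $\varepsilon>0$ for which the remainder is $O(x^{s-\varepsilon})$.*

The paper is organized as follows. Section 2 shows that $(W_A)$ forbids tight clusters of eigenvalues. This is a quantitative form of the copying argument in [BK97].

Section 3 proves that a chain of cut points is almost opaque on suitable frequency intervals. The sum rule used there is related to the additivity of the mean logarithmic transmission in [ATAF80] and to the Herman–Avila–Bochi formula [AB02].

Section 4 produces clusters and proves the theorems. Decoupling by barriers goes back to [SS89], and the smallness of the set on which cutting changes a counting function is also used in [VS11, Ras20]. Section 5 describes the cases that remain open.

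## 2 Resistance form and eigenvalue counting function

This section collects the properties of $(\mathcal E,\mathcal F)$ that we need and derives the consequence of $(W_A)$ that will be contradicted later. The letters $c,C$ denote positive constants that may change from line to line.

### 2.1 Locality

The following facts can be found in [Kig01, Chapters 1–3].

If neither of the words $w,v$ extends the other, then $K_w\cap K_v=F_w(V_0)\cap F_v(V_0)$. The set $K_w^\circ:=F_w(K\setminus V_0)$ is open and disjoint from $V_0$. Points of the countable set $V_*:=\bigcup_wF_w(V_0)$ have finitely many addresses, all eventually periodic. Every other point has exactly one address. The measure $\mu$ has no atoms.

A continuous function $f$ belongs to $\mathcal F$ if and only if every $f\circ F_i$ does, and then
$$\mathcal E(f)=\sum_i r_i^{-1}\mathcal E(f\circ F_i).\tag{2.1}$$
The resistance metric $R$ is bounded, induces the topology of $K$, and satisfies $|f(x)-f(y)|^2\le R(x,y)\mathcal E(f)$.

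For an open set $O$ let $\mathcal F_O$ consist of the functions in $\mathcal F$ vanishing outside $O$. We write $\mathcal F_0:=\mathcal F_{K\setminus V_0}$.

**Lemma 2.1.** *If $O$ is open and $f\in\mathcal F$ vanishes on $\partial O$, then $f1_O\in\mathcal F$. Moreover, $\mathcal E(f1_O,g)=0$ for every $g\in\mathcal F$ that is constant on $O$.*

*Proof.* The functions $f_\varepsilon:=f-((-\varepsilon)\vee f)\wedge\varepsilon$ vanish near $\partial O$. They converge to $f$ uniformly and in energy [FOT11, Theorem 1.4.2(iv)]. At a sufficiently deep level, every cell lies in $O$, lies outside $O$, or lies in $\{f_\varepsilon=0\}$. Hence (2.1) gives both assertions for $f_\varepsilon$, together with $\mathcal E((f_\varepsilon-f_{\varepsilon'})1_O)\le\mathcal E(f_\varepsilon-f_{\varepsilon'})$. Now let $\varepsilon\to0$. ∎

### 2.2 Bracketing

For open $O\subseteq K\setminus V_0$, let $N_O$ be the eigenvalue counting function of $\mathcal E$ on $\mathcal F_O$.

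**Lemma 2.2.** *If $K_{w_1}^\circ,\dots,K_{w_M}^\circ\subseteq O$ are disjoint, then*
$$N_O(x)=\sum_{j=1}^MN(\gamma_{w_j}x)+N'(x)+\vartheta(x),$$
*where $N'$ is non-decreasing and $0\le\vartheta\le Md$. In particular, if all $\gamma_{w_j}$ equal $\gamma$ and $x_1<x_2$, then*
$$N_O(x_2)-N_O(x_1)\ge M\big(N(\gamma x_2)-N(\gamma x_1)-d\big).\tag{2.2}$$

*Proof.* The functions vanishing on $\bigcup_jF_{w_j}(V_0)$ form a subspace of codimension at most $Md$. On this subspace the form is the orthogonal sum of the Dirichlet problems on the cells and a problem on the remaining set. The claim follows from the minimax principle. ∎

The next lemma is contained in [Kig98]. We include its short proof.

**Lemma 2.3.** *In the lattice case, convergence of $N(x)x^{-s}$ implies $(W_A)$ for every $A$.*

*Proof.* Apply Lemma 2.2 to the cells of level one, for which $N'=0$. The function $\xi(x):=N(x)-\sum_iN(\gamma_ix)$ is then bounded and vanishes near $0$. Write $\gamma_i=\tau^{-n_i}$ with $\gcd(n_1,\dots,n_m)=1$. Iteration gives
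$$N(x)=\sum_{n\ge0}a_n\xi(\tau^{-n}x),\qquad \sum_{n\ge0}a_nz^n=\Big(1-\sum_iz^{n_i}\Big)^{-1}.$$
The only pole in $|z|\le\tau^{-s}$ is the simple pole $\tau^{-s}$. Hence $a_n=a\tau^{ns}+O(\tau^{n(s-\varepsilon)})$ for some $\varepsilon\in(0,s)$, and
$$N(x)=a\sum_{n\in\mathbb Z}\tau^{ns}\xi(\tau^{-n}x)+O(x^{s-\varepsilon}).$$
The main term is $x^s$ times a periodic function of $\log x$. If $N(x)x^{-s}$ converges, that function is constant. ∎

### 2.3 Clusters of eigenvalues

**Proposition 2.4.** *Let $0<\eta<1-s$, and suppose that $(W_A)$ holds with $A>A(\eta):=m+2ms/\eta$. For all large $\lambda$, the interval $(\lambda,\lambda+\lambda^{1-s-\eta}]$ contains at most $d$ eigenvalues, counted with multiplicity.*

*Proof.* Suppose that it contains at least $d+1$, and let $n:=\lceil\lambda^{\eta/(2m)}\rceil$. On words of length $n$ the quantity $\gamma_w$ takes at most $(n+1)^m$ values, and $\sum_{|w|=n}\gamma_w^s=1$. Some value $\gamma$ is therefore taken by $M\ge\gamma^{-s}(n+1)^{-m}$ words.

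Put $x:=\lambda/\gamma$, so that $\log x\asymp n$. By (2.2) and $(W_A)$,
$$x^s\lambda^{-s}(n+1)^{-m}\le M\le N\big(x(1+\lambda^{-s-\eta})\big)-N(x)\le Cx^s\big(\lambda^{-s-\eta}+n^{-A}\big).$$
Thus $1\le C(\lambda^{-\eta/2}+\lambda^{s-(A-m)\eta/(2m)})$, which is false for large $\lambda$. ∎

## 3 Cuts and transmission

Throughout this section $K$ has uncountably many cut points. Our aim is to find a piece of $K$ with two terminals that transmits almost nothing on certain frequency intervals.

### 3.1 Cuts and links

**Definition 3.1.** Let $\emptyset\ne B\subsetneq V_0$. A *$B$-cut* is an open set $L$ with $L\cap V_0=B$ whose boundary is a single point $z(L)\notin V_0$. We write $L\prec L'$ if $\overline L\subseteq L'$. In that case $U:=L'\setminus\overline L$ is the *link* between $L$ and $L'$, and $z(L)$, $z(L')$ are its *terminals*.

If an open set $L$ has a one-point boundary, then $\overline L$ and $K\setminus L$ are connected, because $K$ is.

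Two $B$-cuts with different boundary points are always comparable. Indeed, if $z(L')\notin\overline L$, the connected set $\overline L$ meets $L'$ and avoids $\partial L'$, so $L\prec L'$. If $z(L')\in L$, the same argument applied to $K\setminus L$ gives $L'\prec L$.

**Lemma 3.2.** *There are a set $B$ for which $B$-cuts exist and two different words $u,v$, each a rearrangement of the other, with the following property. For $w\in\{u,v\}$ there is $O_w\subseteq K\setminus K_w$ such that, for every $B$-cut $L$,*
$$\Phi_w(L):=F_w(L)\cup O_w$$
*is a $B$-cut with boundary point $F_w(z(L))$.*

*Proof.* Call $w$ *admissible from $B'$ to $B$* if a map of this form sends all $B'$-cuts to $B$-cuts. Admissible words can be concatenated.

Let $L$ be open with $\partial L=\{z\}\subseteq K_w^\circ$, and suppose that neither $L$ nor $K\setminus\overline L$ is contained in $K_w^\circ$. By connectedness, both sets meet $F_w(V_0)$. Thus $F_w^{-1}(L)$ is a $B'$-cut for some $B'$.

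If in addition $L$ is a $B$-cut, then $w$ is admissible from $B'$ to $B$, with $O_w=L\setminus K_w$. To see this, let $L'$ be a $B'$-cut. The indicator of $F_w(L')\cup O_w$ equals $1_L$ on the closed set $K\setminus K_w^\circ$ and equals $1_{L'}\circ F_w^{-1}$ on $K_w$. Its only discontinuity is therefore $F_w(z(L'))$, where it vanishes.

Now let $z\notin V_*$ be a cut point with address $\omega$, and choose an open set $L$ with $\partial L=\{z\}$ and $\overline L\ne K$. For all large $n$, the set $F_{\omega_1\cdots\omega_n}^{-1}(L)$ is a $B_n$-cut. Some value $B$ of $B_n$ occurs infinitely often. A shift of $\omega$ is then an infinite concatenation of words admissible from $B$ to $B$.

There are uncountably many such $\omega$. Hence, for some $B$, two different sequences are concatenations of this kind. Choose admissible prefixes $u_0,v_0$ of these sequences, neither extending the other, and put $u:=u_0v_0$, $v:=v_0u_0$. ∎

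From now on, cuts and links refer to this $B$. We define $\Phi_w$ for $w\in\{u,v\}^n$ by composition. These maps preserve $\prec$ and send a link $U$ to the link $F_w(U)\subseteq K_w^\circ$.

If $w\ne w'$ belong to $\{u,v\}^n$, no cut $\Phi_{w'}(L'')$ lies between $\Phi_w(L)$ and $\Phi_w(L')$, since its boundary point is not in $K_w^\circ$. The order of $\Phi_w(L)$ and $\Phi_{w'}(L')$ thus depends only on $w$ and $w'$. This orders $\{u,v\}^n$ linearly.

### 3.2 The Dirichlet-to-Neumann matrix

Let $U$ be the link between $L\prec L'$, with terminals $a,b$. Let $\mathcal F^U$ consist of the functions in $\mathcal F$ that are constant on $\overline L$ and on $K\setminus L'$. On its complexification consider the bilinear form
$$Q^U_\lambda(f,g):=\mathcal E(f,g)-\lambda\int_Ufg\,d\mu .$$

Let $(\lambda_j,\varphi_j)$ be the normalized eigenpairs of $\mathcal E$ on $\mathcal F_U$. For $\lambda\notin\{\lambda_j\}$ and $\xi\in\mathbb C^2$, there is a unique $f_\xi\in\mathcal F^U$ with terminal values $\xi$ and $Q^U_\lambda(f_\xi,\mathcal F_U)=0$. We define a symmetric $2\times2$ matrix by $\Lambda_U(\lambda)[\xi,\xi']:=Q^U_\lambda(f_\xi,g)$, where $g\in\mathcal F^U$ is any function with terminal values $\xi'$.

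Write $h_\xi$ for $f_\xi$ at $\lambda=0$. Lemma 2.1 gives $\mathcal E(h_\xi)=(\xi_a-\xi_b)^2/R(a,b)$. Expanding $f_\xi-h_\xi$ in eigenfunctions yields, for real $\xi$,
$$\Lambda_U(\lambda)[\xi,\xi]=\frac{(\xi_a-\xi_b)^2}{R(a,b)}-\lambda\int_Uh_\xi^2\,d\mu-\lambda^2\sum_j\frac{\langle h_\xi,\varphi_j\rangle^2}{\lambda_j-\lambda}.\tag{3.1}$$

For $w\in\{u,v\}^n$, a function in $\mathcal F^{F_w(U)}$ is constant on every other cell of the same level as $K_w$. By (2.1),
$$\Lambda_{F_w(U)}(\lambda)=r_w^{-1}\Lambda_U(\gamma_w\lambda).\tag{3.2}$$

Suppose that a cut with boundary point $z$ divides $U$ into links $U_1,U_2$. We then say that $U_1,U_2$ are *in series*. By Lemma 2.1, every $f\in\mathcal F^U$ equals $f_1+f_2-f(z)$, where $f_j\in\mathcal F^{U_j}$ agrees with $f$ on $U_j$. Moreover,
$$Q^U_\lambda(f,g)=Q^{U_1}_\lambda(f_1,g_1)+Q_\lambda^{U_2}(f_2,g_2).\tag{3.3}$$
Thus $\Lambda_U$ is obtained by adding $\Lambda_{U_1}$ and $\Lambda_{U_2}$ on the three points $a,z,b$ and taking the Schur complement that eliminates $z$.

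### 3.3 The sum rule

Let $\mathbb H$ be the upper half-plane and $\omega_\kappa$ its harmonic measure at $\kappa$. We pass to the frequency $k=\sqrt\lambda$ and put
$$M_U(k):=-k^{-1}\Lambda_U(k^2)=\begin{pmatrix}p&t\\t&q\end{pmatrix}.$$
This matrix is meromorphic, odd, and real on $\mathbb R$. By (3.1), $t\not\equiv0$. Its imaginary part is positive definite on $\mathbb H$, because
$$\operatorname{Im}M_U(k)[\xi,\bar\xi]=\operatorname{Im}k\,\Big(|k|^{-2}\mathcal E(f_\xi,\bar f_\xi)+\int_U|f_\xi|^2d\mu\Big).$$

For $\alpha,\beta\in\mathbb H$, which play the role of absorbing loads at the terminals, define
$$\zeta:=q-\frac{t^2}{p+\alpha},\qquad \Delta:=\det\big(M_U+\operatorname{diag}(\alpha,\beta)\big)=(p+\alpha)(\zeta+\beta).$$
Both factors of $\Delta$ map $\mathbb H$ to $\mathbb H$. For any such function $f$, the imaginary part of $\log f$ is bounded, and therefore
$$\log|f(\kappa)|=\int\log|f|\,d\omega_\kappa.\tag{3.4}$$

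For real $k$, the *transmission coefficient* is
$$T(k):=\frac{4\operatorname{Im}\alpha\operatorname{Im}\beta\;t^2}{|\Delta|^2}=\frac{4\operatorname{Im}\zeta\operatorname{Im}\beta}{|\zeta+\beta|^2}\le1.$$
Equality holds exactly when $\zeta=-\bar\beta$.

Up to sign, $t/\Delta$ is an entry of $(M_U+\operatorname{diag}(\alpha,\beta))^{-1}$, so it is bounded and holomorphic on $\mathbb H$. Hence $\log T$ is $\omega_\kappa$-integrable. Using (3.4), we may define
$$\sigma(U;\kappa,\alpha,\beta):=-\int\log T\,d\omega_\kappa=\log\frac{|\Delta(\kappa)|^2}{4\operatorname{Im}\alpha\operatorname{Im}\beta}-\int\log t^2\,d\omega_\kappa\ \ge0.\tag{3.5}$$

As $\alpha$ varies, $\zeta(\kappa)$ stays in a compact subset of $\mathbb H$. So (3.5) tends to infinity when $(\alpha,\beta)$ leaves the compact subsets of $\mathbb H^2$. Its minimum over $\alpha,\beta$ is therefore attained, and we denote it by $\sigma(U;\kappa)$. Rescaling the loads in (3.2) gives
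$$\sigma\big(F_w(U);\gamma_w^{-1/2}\kappa\big)=\sigma(U;\kappa).\tag{3.6}$$

**Proposition 3.3.** *Let $U$ consist of $U_1,U_2$ in series. For all $\kappa,\alpha,\beta\in\mathbb H$ there are $\alpha',\beta'\in\mathbb H$ with*
$$\sigma(U;\kappa,\alpha,\beta)\ge\sigma(U_1;\kappa,\alpha,\beta')+\sigma(U_2;\kappa,\alpha',\beta).$$
*In particular, $\sigma(U;\kappa)\ge\sigma(U_1;\kappa)+\sigma(U_2;\kappa)$.*

*Proof.* Put $\zeta_1:=q_1-t_1^2/(p_1+\alpha)$ and $\zeta_2:=p_2-t_2^2/(q_2+\beta)$. The Schur complement formula gives
$$t=-\frac{t_1t_2}{q_1+p_2},\qquad \Delta=\frac{(p_1+\alpha)(q_2+\beta)(\zeta_1+\zeta_2)}{q_1+p_2}.$$
Insert these expressions into (3.5). By (3.4), the two contributions of $q_1+p_2$ cancel. Evaluating all functions outside the integral at $\kappa$, we obtain
$$\sigma(U;\kappa,\alpha,\beta)=\log\frac{|p_1+\alpha|^2|q_2+\beta|^2|\zeta_1+\zeta_2|^2}{4\operatorname{Im}\alpha\operatorname{Im}\beta}-\int\log(t_1^2t_2^2)\,d\omega_\kappa .$$

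Choose $\beta':=-\overline{\zeta_1(\kappa)}$ and $\alpha':=-\overline{\zeta_2(\kappa)}$. Then
$$\sigma(U_1;\kappa,\alpha,\beta')=\log\frac{|p_1+\alpha|^2\operatorname{Im}\zeta_1}{\operatorname{Im}\alpha}-\int\log t_1^2\,d\omega_\kappa,$$
and the symmetric formula holds for $U_2$. The difference between the two sides of the asserted inequality is
$$\log\frac{|\zeta_1+\zeta_2|^2}{4\operatorname{Im}\zeta_1\operatorname{Im}\zeta_2}\ge0.\qquad∎$$

For a link $U$ with terminals $a,b$, set $Z(U):=(\mu(U)/R(a,b))^{1/2}$.

**Lemma 3.4.** *If $\sigma(U;\kappa,\alpha,\beta)=0$, then $\alpha=\beta=iZ(U)$.*

*Proof.* The hypothesis gives $T=1$, so $\zeta\equiv-\bar\beta$ on the real axis. Write $R=R(a,b)$. Since $h_{(1,1)}=1$, formula (3.1) shows that, as $k\to0$,
$$p,\,q=-\frac1{Rk}+O(k),\qquad pq-t^2=-\frac{\mu(U)}R+O(k^2).$$
Consequently,
$$\zeta=\frac{pq-t^2+q\alpha}{p+\alpha}=\alpha+k\big(\mu(U)+R\alpha^2\big)+O(k^2).$$
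It follows that $\alpha^2=-Z(U)^2$ and $\beta=-\bar\alpha$. ∎

**Lemma 3.5.** *In each case of Theorem 1.2 there is a link $U_0$ with $\sigma(U_0;i)>0$.*

*Proof.* Suppose that $\sigma(U;i)=0$ for all links. If $U_1,U_2$ are in series, Proposition 3.3 and Lemma 3.4 give $Z(U_1)=Z(U_2)$.

For arbitrary links $U,U'$, the links $F_u(U)$ and $F_v(U')$ are joined by a third link, so they have the same $Z$. By (3.2),
$$Z(F_w(U))^2=\frac{\mu_w}{r_w}Z(U)^2 .$$
Since $\mu_u=\mu_v$ and $r_u=r_v$, all links have the same $Z$. Comparing $U$ with $F_u(U)$ gives $\mu_u=r_u$. This excludes case (3). It also excludes case (1), where $\mu_u=r_u^h$ with $h\ne1$.

Now let $K$ be a dendrite, and let $U$ be the link between $L$ and $L'$. The open arc $I$ joining its terminals $a,b$ lies in $U$. For $z\in I$, the component $L_z$ of $K\setminus\{z\}$ containing $a$ is a cut.

Suppose that $K\setminus\{z\}$ had a component $O$ containing neither $a$ nor $b$. Then $L_z\cup O$ would be another cut. The links from $L$ to $L_z$ and to $L_z\cup O$ would have the same terminals and different measures, which is impossible.

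Thus $I$ contains no branch point. It is then open in $K$, being its own preimage under the continuous first-point retraction onto $\overline I$ [Nad92, Chapter X]. Some cell $K_w$ lies in $I$, so $K$ is an arc.

Every open subarc of $I$ with endpoints $x,y\in I$ is a link, so its measure is $Z^2R(x,y)$. On an arc, extension by constants shows that $R(F_wx,F_wy)=r_wR(x,y)$. Pulling back by $F_w$, we find that $\mu$ is proportional to resistance length. This is the case excluded in (2). ∎

### 3.4 Opaque intervals

Let $w_1<w_2<w_3<w_4$ be the elements of $\{u,v\}^2$. Fix a cut $L_0$, and let $U_*$ be the link between $\Phi_{w_1}(L_0)$ and $\Phi_{w_4}(L_0)$. Let $\Pi$ be the set of square roots of its Dirichlet eigenvalues.

**Proposition 3.6.** *In each case of Theorem 1.2 there is $\theta>0$ with the following property. For arbitrarily large $X$ there is $x\in[X,2X]$ such that $J:=[x-X^{-6},x+X^{-6}]$ does not meet $\Pi$ and*
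$$\big|(\Lambda_{U_*})_{ab}(k^2)\big|\le\exp(-X^\theta)\qquad\text{for all }k\in J.$$

*Proof.* The function $H(\kappa):=\sigma(U_*;\kappa,i,i)$ is the Poisson integral of the non-negative even function $-\log T$.

*Growth on the imaginary axis.* Put $\gamma:=\gamma_u^2$. The $2^n$ links $F_w(U_0)$, $w\in\{w_2,w_3\}^n$, lie in series inside $U_*$, separated by other links. All of them have $\gamma_w=\gamma^n$. By Proposition 3.3 and (3.6),
$$H(i\gamma^{-n/2})\ge2^n\sigma(U_0;i).\tag{3.7}$$
Fix $\theta\in(0,1/2)$ so small that $\gamma^{-\theta}<2$.

*Growth near the real axis.* Let $\delta:=X^{-6}$, and call $x\in[X,2X]$ *regular* if $\operatorname{dist}(x,\Pi)\ge5\delta$. We claim that, for arbitrarily large $X$, some regular $x$ satisfies
$$H(x+i\delta)>X^{2\theta}.\tag{3.8}$$

Suppose not. Since $N_{U_*}\le N$, the irregular points have measure at most $CX^2\delta$. Each of them is within $CX^2\delta$ of a regular point. Comparing Poisson kernels gives
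$$H(x+i\delta)\le2\big(1+|x-x'|^2\delta^{-2}\big)H(x'+i\delta).$$
Hence $H(x+i\delta)\le CX^{4+2\theta}$ at irregular points. For all large $X$ we obtain
$$\int_X^{2X}(-\log T)\,dk\le4\int_X^{2X}H(x+i\delta)\,dx\le CX^{1+2\theta}+CX^{6+2\theta}\delta\le CX^{1+2\theta}.$$
Summing over dyadic intervals and using $2\theta<1$ gives $H(iY)\le CY^{2\theta}$ for $Y\ge1$. This contradicts (3.7), and the claim follows.

*Passage to the real axis.* Let $x$ be a regular point satisfying (3.8). By (3.1), the matrix $M_{U_*}$ is holomorphic and bounded by $X^C$ on the disc $|k-x|<4\delta$. Since $t/\Delta$ is bounded and holomorphic on $\mathbb H$,
$$|t(\kappa)|\le\tfrac12|\Delta(\kappa)|e^{-H(\kappa)/2}.$$
Harnack's inequality now gives $|t|\le X^C\exp(-cX^{2\theta})$ on the disc $|k-x-2i\delta|\le\delta$. The two-constants theorem, applied in the region between the two discs, gives a bound of the same form on $J$. Since $(\Lambda_{U_*})_{ab}(k^2)=-kt(k)$, the proposition follows. ∎

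## 4 Spectral asymptotics

We now prove Theorems 1.2 and 1.3 by contradicting Proposition 2.4. Both proofs use the $d+1$ words
$$y_j:=1^j\,2\,1^{d-j},\qquad 0\le j\le d,$$
which have the same resistance weight and the same measure weight.

### 4.1 Sets with cut points

*Proof of Theorem 1.2.* Take $\theta$ from Proposition 3.6. Assume $(W_A)$ with
$$A>\max\{14/\theta,\ A((1-s)/2)\}.$$
Let $X$ be large, and let $J$ be the corresponding interval.

*An enclosed eigenfunction.* Choose a power $w$ of $u$ such that
$$\varrho:=\gamma_{w_1w}=\gamma_{w_3w}\asymp\exp(-X^{\theta/2}).$$
Put $U':=F_{w_1w}(U_*)$ and $U'':=F_{w_3w}(U_*)$. Let $\Omega$ be the link from the first cut of $U'$ to the last cut of $U''$, and denote its terminals by $a,b$. It contains $F_{w_2}(U_*)$, and hence a cell $K_y$ that does not depend on $X$.

Let $[\lambda_-,\lambda_+]:=\{k^2/\varrho:k\in J\}$. Then $\lambda_+/\lambda_--1\asymp X^{-7}$ and $\log\lambda_\pm\asymp X^{\theta/2}$. By (2.2) and $(W_A)$,
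$$N_\Omega(\lambda_+)-N_\Omega(\lambda_-)\ge\lambda_-^s\big(cX^{-7}-CX^{-A\theta/2}\big)-d>0.$$
Thus $\Omega$ has a Dirichlet eigenvalue $\lambda\in[\lambda_-,\lambda_+]$. Let $\varphi\in\mathcal F_\Omega$ be an eigenfunction with $\|\varphi\|_2=1$. Then $\|\varphi\|_\infty\le C\lambda^{1/2}$.

*Its flux is small.* By Lemma 2.1, the functional $f\mapsto\mathcal E(\varphi,f)-\lambda\int\varphi f\,d\mu$ vanishes whenever $f(a)=f(b)=0$. Therefore
$$\mathcal E(\varphi,f)-\lambda\int\varphi f\,d\mu=c_af(a)+c_bf(b),\qquad f\in\mathcal F,\tag{4.1}$$
for two numbers $c_a,c_b$.

Let $a'$ be the second terminal of $U'$, and test (4.1) with a function in $\mathcal F^{U'}$ having terminal values $(1,0)$. On $U'$, the function $\varphi$ is the solution with terminal values $(0,\varphi(a'))$. By (3.3) and (3.2),
$$c_a=r_{w_1w}^{-1}\,(\Lambda_{U_*})_{ab}(\varrho\lambda)\,\varphi(a').$$
Since $r_{w_1w}\ge\varrho$, Proposition 3.6 gives
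$$|c_a|\le C\varrho^{-1}\exp(-X^\theta)\lambda^{1/2}\le\lambda^{-1}.$$
Using $U''$ gives the same bound for $c_b$.

*A cluster.* Copy $\varphi$ into the cells $K_{y_0},\dots,K_{y_d}$, extend each copy by zero, and put $\lambda':=\lambda/\gamma_{y_0}$. The copies are orthogonal. By (4.1), every normalized $\psi$ in their span satisfies
$$\Big|\mathcal E(\psi,f)-\lambda'\int\psi f\,d\mu\Big|\le C\lambda^{-1}\mathcal E(f)^{1/2},\qquad f\in\mathcal F_0.$$
In terms of the Dirichlet eigenpairs $(\nu_j,\psi_j)$ of $K$, this says
$$\sum_j\frac{(\nu_j-\lambda')^2}{\nu_j}\langle\psi,\psi_j\rangle^2\le C\lambda^{-2}.$$

By Proposition 2.4, at most $d$ eigenvalues lie in $[\lambda'-1,\lambda'+1]$. The span has dimension $d+1$, so we can choose $\psi$ orthogonal to the corresponding eigenfunctions. The left-hand side is then at least $1/(\lambda'+1)$. This is a contradiction for large $X$. ∎

### 4.2 Unbalanced islands

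Let $Y_0$ be an unbalanced island, and put $Y:=\bigcup_{j=0}^dF_{y_j}(Y_0)$. This is again an unbalanced island. Let $Y'$ be the union of the other cells of its level.

Let $\widehat{\mathcal F}$ consist of pairs of continuous functions, one on $Y$ and one on $Y'$, that belong to $\mathcal F$ on every cell and vanish on $V_0$. Their energy is the sum in (2.1) taken over the cells.

At a contact $z$, let $\ell_z$ be evaluation on the side with the smaller exponent, and let $\ell_z'$ be evaluation on the other side. The conditions $\ell_z=\ell_z'$, imposed at all contacts, give $\mathcal F_0$. The conditions $\ell_z=0$ give a decoupled problem, whose counting function has the form
$$\widetilde N=(d+1)\,n+N'.\tag{4.2}$$
Here $n$ is the counting function of one copy of $Y_0$, and $N'$ is that of $Y'$. The difference $N-\widetilde N$ is bounded by the minimax principle.

**Lemma 4.1.** *There is $\eta_0>0$ such that, for all large $y$,*
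$$\big|\{x\in[y,2y]:N(x)\ne\widetilde N(x)\}\big|\le Cy^{1-\eta_0}.$$

*Proof.* We change the conditions one contact at a time. Fix a contact $z$, with exponents $e<e'$. Let $\mathcal G\subseteq\widehat{\mathcal F}$ carry no condition at $z$ and one of the two conditions at each other contact.

Let $(\nu_j,\psi_j)$ be the eigenpairs of $\mathcal G$. For a bounded linear functional $\ell$, put
$$g_\ell(\lambda):=\sum_j\frac{\ell(\psi_j)^2}{\nu_j-\lambda},\qquad\text{so that}\qquad g_\ell(-y)=\sup_{0\ne f\in\mathcal G}\frac{\ell(f)^2}{\mathcal E(f)+y\|f\|_2^2}.$$

For real $x$ outside a discrete set, imposing $\ell=0$ lowers the counting function by one if $g_\ell(x)<0$, and leaves it unchanged otherwise. Indeed, $\ker\ell$ is the orthogonal complement, for the form $\mathcal E-x\|\cdot\|_2^2$, of a vector on which this form equals $g_\ell(x)$. We must therefore bound the set on which $g_{\ell_z}$ and $g_{\ell_z-\ell_z'}$ have different signs.

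*Estimates at $-y$.* For an address $\omega$ of $z$, let $w$ be its shortest prefix with $\gamma_w\le1/y$. Then $\gamma_w\asymp1/y$ and $r_w\asymp y^{-e(\omega)}$. Rescaling the inequality $\|f\|_\infty^2\le C(\mathcal E(f)+\|f\|_2^2)$ to $K_w$, for an address with exponent $e'$, gives
$$g_{\ell_z'}(-y)\le Cy^{-e'}.$$

On the side with exponent $e$, consider all these cells $K_w$. On each, take the harmonic function equal to $1$ at $z$ and $0$ at its other boundary points. Extend by zero. For large $y$ the resulting function $f$ belongs to $\mathcal G$, and
$$\mathcal E(f)+y\|f\|_2^2\le C\sum_wr_w^{-1}\le Cy^e.$$
Thus $g_{\ell_z}(-y)\ge cy^{-e}$.

Put $\varepsilon:=y^{-(e'-e)/2}$ and $\ell_\pm:=\varepsilon^{1/2}\ell_z\pm\varepsilon^{-1/2}\ell_z'$. The preceding bounds give
$$g_\ell(-y)\le C\varepsilon\,g_{\ell_z}(-y)\qquad\text{for }\ell\in\{\ell_+,\ell_-,\ell_z'\}.\tag{4.3}$$

*Estimates on the positive axis.* Polarization gives
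$$g_{\ell_z-\ell_z'}=g_{\ell_z}-\tfrac12(g_{\ell_+}-g_{\ell_-})+g_{\ell_z'}.$$
If the two signs differ at $x$, one of the three functionals in (4.3) therefore satisfies $|g_\ell(x)|\ge\frac12|g_{\ell_z}(x)|$.

On $\mathbb C\setminus[0,\infty)$, the quotient $g_\ell/g_{\ell_z}$ has argument in $(-\pi,\pi)$. The real part of its fourth root is thus a positive harmonic function, at least $2^{-1/2}$ times the modulus of that root. By (4.3), the boundary set in question has harmonic measure at most $C\varepsilon^{1/4}$, seen from $-y$. This harmonic measure has density at least $c/y$ on $[y,2y]$. Summing over the finitely many contacts proves the lemma. ∎

*Proof of Theorem 1.3.* We may decrease $\eta_0$ so that $\eta_0<1-s$. Put $\eta:=\eta_0/2$, and assume $(W_A)$ with $A>A(\eta)$.

For large $y$, partition $(y/2,4y]$ into equal half-open intervals of length comparable to $y^{1-s-\eta}$. By Proposition 2.4, we can choose them so short that any three consecutive intervals contain at most $d$ eigenvalues of $K$.

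Suppose that $n$ jumps in an interval meeting $(y,2y]$. If both neighboring intervals contained points at which $N=\widetilde N$, then (4.2) would give at least $d+1$ eigenvalues in these three intervals. Hence one neighbor is contained in $\{N\ne\widetilde N\}$. By Lemma 4.1, the number of intervals with such a jump is at most
$$Cy^{1-\eta_0}/y^{1-s-\eta}=Cy^{s-\eta}.$$
Since $N-\widetilde N$ is bounded, $n$ increases by a bounded amount in each of them. Therefore
$$n(2y)-n(y)\le Cy^{s-\eta}.$$
On the other hand, the island contains a cell. The argument of Lemma 2.2 and $(W_A)$ give $n(2y)-n(y)\ge cy^s$. This contradiction proves the first assertion.

For (1), let $F_1,F_2,F_3$ be the usual homotheties, and put $e_i:=\log r_i/\log\gamma_i$. If $\mu$ is not canonical, the $e_i$ are not all equal. One of them, say $e_1$, then differs from both others. The cell $K_{21}$ is an island. Its three contacts have the inner and outer addresses
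$$(21^\infty,\ 12^\infty),\qquad(212^\infty,\ 221^\infty),\qquad(213^\infty,\ 231^\infty),$$
so it is unbalanced.

For (2), two addresses with periods $v,v'$ have the same exponent exactly when
$$\frac{\log\mu_v}{\log r_v}=\frac{\log\mu_{v'}}{\log r_{v'}}.$$
If the letter frequencies differ, this is a non-trivial homogeneous linear equation in the numbers $\log\mu_i$. It cannot hold on the whole simplex of weights, as one sees by letting a single weight tend to zero. Only finitely many such equations arise, because the critical set is finite. If none holds, every cell disjoint from $V_0$ is an unbalanced island. ∎

*Proof of Corollary 1.4.* In the lattice case, combine Lemma 2.3 with the failure of $(W_A)$. In the non-lattice case the limit exists by Theorem 1.1, and a power-saving remainder would imply $(W_A)$ for every $A$. ∎

## 5 Conclusions and open problems

On dendrites, Theorem 1.2 answers the question completely. The Weyl limit exists exactly for non-lattice weights and for the uniform interval. Only the uniform interval has a power-saving remainder.

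The Kigami–Lapidus conjecture is not proved here for all p.c.f. sets. The main missing case is the canonical measure on sets with at most countably many cut points, such as the Sierpiński gasket with a non-symmetric harmonic structure. All exponents $e(\omega)$ then coincide, so Theorem 1.3 does not apply. Separating such a set requires several points, and the transmission becomes a matrix. The scalar argument of Section 3 does not show that all of its singular values are small. Measures with $\mu_u=r_u$ on sets containing loops are not covered in general either.

Our value of $A$ is far from optimal. It would be interesting to determine the best exponent for Diophantine weights, and in particular its dependence on the rank of the group generated by the numbers $\log\gamma_i$.

Finally, Section 4.2 uses only a difference of exponents between the two sides of a contact. Such a difference is also to be expected where a segment meets a cell of a Hanoi attractor. This suggests extending the method to stretched fractals without symmetry.
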